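# Superadiabatic coupling and Berry's transition law beyond two levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz and Teufel found the leading term of the exponentially small coupling in the optimal superadiabatic basis of a two-level system. We prove their formula, and Berry's error-function law, for self-adjoint Hamiltonians on any Hilbert space, under a nearest-neighbour condition on the spectrum. For generic crossings we determine the coupling to all orders in the adiabatic parameter.

## 1. Known results and what is new

Berry [Ber] predicted that a non-adiabatic transition, viewed in the optimally truncated superadiabatic basis, develops as an error function. Hagedorn and Joye [HJ] and Betz and Teufel [BT1] proved this for special $2\times2$ Hamiltonians.

The strongest general result I know is [BT2, Theorem 1]. It concerns real symmetric $2\times2$ matrices, with an extension to Hermitian ones indicated. It shows that the optimal coupling is an explicit modulated Gaussian of height $\asymp\varepsilon^{1/2}e^{-t_c/\varepsilon}$, up to an error $O(\varepsilon^{3/2-\alpha}e^{-t_c/\varepsilon})$. For a generic crossing, [BT2, §4] gives $\alpha=1/3$. The resulting transition history has relative error $O(\varepsilon^{1/2-\alpha})$; see [BT3] and the non-self-adjoint $2\times2$ version in [BJT, §2].

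For more than two levels, the following is known.

- Nenciu [Nen] and Joye and Pfister [JP] prove exponential upper bounds.
- [JP] also obtains the final transition probability between two sufficiently isolated levels.
- Wilkinson and Morgan [WM] analyse the high orders of the adiabatic series non-rigorously.

In exact WKB theory, resurgence is proved for second-order equations [Ni], and there are summability theorems in higher rank [Nem, AMNO]. To my knowledge, none of these works proves a formula for the coupling or the transition history of a general multi-level system.

This paper proves the following.

1. **Any number of levels.** The coupling formula and Berry's law hold in any Hilbert space. The Hamiltonian may be complex and unbounded, and may have continuous spectrum. The remaining spectrum need only be farther from the first level than the second level is, on the relevant complex domain. Its coupling to the two levels need not be small.
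2. **All orders.** At a generic crossing we obtain a complete expansion. The leading-order error improves from $\varepsilon^{7/6}e^{-t_c/\varepsilon}$ to $\varepsilon^{3/2}e^{-t_c/\varepsilon}e^{-\kappa t^2/\varepsilon}$. The relative error in Berry's law improves from $\varepsilon^{1/6}$ to $\varepsilon^{1/2}$.
3. **Non-generic singularities.** Both coupling estimates of [BT2] extend to any Hilbert space and to arbitrary complex residues.

## 2. Setting and results

Let $H(s)$ be a holomorphic family of type (A) on a Hilbert space $\mathcal H$, self-adjoint for real $s$ [Ka2, Ch. VII]. Give the common domain $\mathcal D$ a fixed graph norm. Let $E_1(s)<E_2(s)$ be isolated simple eigenvalues for real $s$. The system starts in level 1; the other case follows by replacing $H(s)$ with $-H(-s)$.

Introduce the natural time $t=\int(E_2-E_1)\,ds$ and remove the phase $e^{-i\int E_1ds/\varepsilon}$. The Schrödinger equation becomes
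$$i\varepsilon\Psi'=A(t)\Psi,\qquad A=\frac{H-E_1}{E_2-E_1}.\tag{1}$$
We work on a compact $t$-interval $I$ with $0$ in its interior.

Choose unit eigenvectors $e_1,e_2$ with $\langle e_j,e_j'\rangle=0$, and write $y^*=\langle y,\cdot\rangle$. Put
$$\ell_j=e_j^*,\qquad P^\perp=1-e_1\ell_1-e_2\ell_2,\qquad R=A^{-1}P^\perp,$$
$$b_1=\ell_2e_1',\qquad b_2=\ell_1e_2',\qquad f_j=P^\perp e_j',\qquad g_j=\ell_j'P^\perp.$$
For real $t$ we have $b_2=-\overline{b_1}$ and $g_j=f_j^*$. For complex $t$ these symbols denote analytic continuations.

A *formal solution* is a series $\psi=\sum_{n\ge0}\varepsilon^n\psi_n$ solving (1). It is unique up to a constant scalar series (§3). We call it *normalised at $t_*$* if $\ell_1\psi(t_*)=1$. For real $t$ put
$$\Pi=\sum_n\varepsilon^nP_n=\frac{\psi\psi^*}{\langle\psi,\psi\rangle}.$$
The denominator is constant in $t$. Hence $\Pi$ is Nenciu's superadiabatic projection, the unique series with $P_0=e_1\ell_1$, $\Pi^2=\Pi$ and $i\varepsilon\Pi'=[A,\Pi]$.

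Except in Theorem 3 and §7, vectors are measured in $\mathcal D$, and $R$ as an operator on $\mathcal D$. The $P_n$ are measured in the norm $\|X\|_{\mathcal H\to\mathcal D}+\|X^*\|_{\mathcal H\to\mathcal D}$, which controls $\|[A,X]\|$.

Fix $t_c>0$ and set
$$\xi_\pm(t)=i(t\mp it_c),\qquad h_n^\pm=\Gamma(n)\,\xi_\pm^{-n}.$$
Note that $i(h_n^\pm)'=h_{n+1}^\pm$.

### Generic crossings

Let $\Sigma=\{t\in\mathbb C:\operatorname{dist}(t,I)\le t_c\}$ and $\Sigma^\circ=\Sigma\setminus\{\pm it_c\}$. We assume:

- **(G1)** The inverse $s(t)$ of the natural time extends continuously to $\Sigma$, with values in the open set where $H$ is holomorphic, and holomorphically near $\Sigma^\circ$. Near $\Sigma^\circ$, $E_1$ and $E_2$ continue as isolated, algebraically simple eigenvalues.
- **(G2)** As $t\to\pm it_c$, both tend to one isolated eigenvalue of $H(s_\pm)$ of algebraic multiplicity two, where $s_\pm=s(\pm it_c)$. As a function of $s$, $(E_2-E_1)^2$ has a simple zero at $s_\pm$.
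- **(G3)** On $\Sigma^\circ$, every other spectral point $E$ satisfies $|E-E_1|>|E_2-E_1|$.

For two-level systems (G3) is empty. Section 8 shows that all three conditions hold at every sufficiently narrow transversal avoided crossing.

Continue the coefficients of a normalised $\psi$ along $s(\Sigma^\circ)$ towards $s_\pm$, once clockwise around $s_\pm$, and back. Call the result $\chi^\pm$. Its leading term is $G_\pm e_2$ for a constant $G_\pm\neq0$, the geometric prefactor of [JKP]. The series
$$\Theta^\pm=\sum_k\varepsilon^k\Theta^\pm_k=\frac{\chi^\pm\psi^*}{\langle\psi,\psi\rangle},\qquad\Theta_0^\pm=G_\pm e_2\ell_1,$$
does not depend on the normalisation of $\psi$.

**Theorem 1.** *Assume (G1)–(G3). There is $\rho_0>t_c$ such that, with $\rho(t)=\min\{(t_c^2+t^2)^{1/2},\rho_0\}$, for every $M\ge1$,*
$$P_n(t)=\Big(\frac1{2\pi i}\sum_\pm\sum_{k<M}h^\pm_{n-k}(t)\,\Theta_k^\pm(t)+\mathrm{h.c.}\Big)+O\big(\Gamma(n-M)\rho(t)^{-n}\big)\tag{2}$$
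*as $n\to\infty$, uniformly for $t\in I$.*

Here h.c. denotes the adjoint. Late-term formulas of this shape go back to Dingle [Di].

### General poles

For a germ $f$ at $t_*$, a radius $\rho$ and $\mu>0$, define
$$\|f\|_\mu=\sup_{k\ge0}\frac{\|f^{(k)}(t_*)\|\rho^{k+\mu}}{\Gamma(k+\mu)},\qquad |f|=\sum_{k\ge0}\frac{\|f^{(k)}(t_*)\|\rho^k}{k!}.$$
The first norm is that of [BT2]. Consider the condition
$$\|b_j\|_1,\ \|f_j\|_1,\ \|g_j\|_1,\ \|R'\|_1,\ |R|\le K,\qquad|R^L|\le\tfrac12,\tag{S}$$
where $K>0$ and $L\in\mathbb N$.

**Theorem 2.** *Suppose (S) holds at every $t_*\in I$ with the same $K$, $L$ and $\rho\ge t_c$.*

*(i) Then $P_n=O(\Gamma(n)\rho^{-n})$ on $I$.*

*(ii) Suppose also that $\rho=t_c$, $0<\alpha<1$ and*
$$ib_1=\frac{\beta_+}{\xi_+}+\frac{\beta_-}{\xi_-}+b_{\rm r},\qquad \|b_{\rm r}\|_\alpha,\ \|f_j\|_\alpha\le K\quad(t_*\in I),$$
*with $\beta_\pm\in\mathbb C$. Put $S_\pm=\beta_\pm\prod_{k\ge1}(1+\beta_\pm\overline{\beta_\mp}/k^2)$. Then on $I$*
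$$P_n=\Big(\sum_\pm S_\pm h_n^\pm e_2\ell_1+\mathrm{h.c.}\Big)+O\big(\Gamma(n-1+\alpha)t_c^{-n}\big).$$

### The coupling and the transition history

Let $N=t_c/\varepsilon+\sigma$ be an integer with $0\le\sigma<2$. Let $Q$ be the spectral projection of $\Pi_N=\sum_{n<N}\varepsilon^nP_n$ for its eigenvalue near $1$. The *optimal superadiabatic coupling* is
$$\mathcal C_\varepsilon=(1-Q)\big([A,Q]-i\varepsilon Q'\big)Q.$$
It is the off-diagonal block of $A-i\varepsilon\partial_t$ with respect to $Q$. For two levels, this is the decomposition used in [BT2], with $n_\varepsilon=N-1$.

Under (G1)–(G3) put $S_\pm=G_\pm/(2\pi i)$. In either setting define
$$c_\varepsilon(t)=-\sqrt{\frac{2\pi\varepsilon}{t_c}}\;e^{-\frac{t_c}\varepsilon-\frac{t^2}{2\varepsilon t_c}}\Big(S_+e^{-i\omega}+(-1)^NS_-e^{i\omega}\Big),\qquad\omega=\frac t\varepsilon-\frac{t^3}{3\varepsilon t_c^2}+\frac{\sigma t}{t_c}.$$

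**Theorem 3.** *Under (G1)–(G3), statements (a)–(c) hold uniformly on $I$, in the norms of $\mathcal H$.*

*(a) For every $M$,*
$$Q=\sum_{k<M}\varepsilon^kP_k+O(\varepsilon^M),\qquad\mathcal C_\varepsilon=-\big(1+O(\varepsilon^M)\big)\,\varepsilon^N(1-Q)[A,P_N]Q.$$
*Thus (2) determines $\mathcal C_\varepsilon$ to all orders.*

*(b) For some $\kappa>0$,*
$$\mathcal C_\varepsilon(t)=c_\varepsilon(t)\,e_2\ell_1+O\big(\varepsilon^{3/2}e^{-t_c/\varepsilon}e^{-\kappa t^2/\varepsilon}\big).$$

*(c) Let $\Psi$ solve (1) with $\Psi(t_0)=Q(t_0)e_1(t_0)$, for a fixed $t_0<0$ in $I$. Then*
$$(1-Q)\Psi(t)=G_+e^{-(t_c+it)/\varepsilon}\left[\frac12\Big(1+\operatorname{erf}\frac t{\sqrt{2\varepsilon t_c}}\Big)e_2(t)+O(\sqrt\varepsilon)\right].$$
*For fixed $t>0$ the bracket is $e_2(t)+O(\varepsilon)$.*

*(d) Under the hypotheses of Theorem 2(i) instead, $\mathcal C_\varepsilon=O\big(\sqrt\varepsilon\,e^{-t_c/\varepsilon}(t_c/\rho)^N\big)$. Under those of Theorem 2(ii),*
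$$\mathcal C_\varepsilon=c_\varepsilon e_2\ell_1+O(\varepsilon^{3/2-\alpha}e^{-t_c/\varepsilon}).$$

In [BT2] one has $R=0$, $f_j=0$, $b_1=-\theta'/2$, $\beta_\pm=\mp i\gamma/2$, and $N$ odd. Euler's product gives $S_\pm=\mp\frac i\pi\sin\frac{\pi\gamma}2$. So (d) reduces to the two coupling estimates of that paper.

## 3. A linear recursion and its stability

We use a linear recursion for $\psi$ in place of the nonlinear recursion for $\Pi$. Write $\psi_n=a_ne_1+u_ne_2+v_n$ with $v_n=P^\perp\psi_n$. Apply $\ell_1$, $\ell_2$ and $R$ to $i\psi_n'=A\psi_{n+1}$, and use $\ell_jv_n'=-g_jv_n$. This gives the equivalent system
$$\begin{aligned}a_n'&=g_1v_n-b_2u_n,\\ u_{n+1}&=i(u_n'+b_1a_n-g_2v_n),\\ v_{n+1}&=iR(v_n'+f_1a_n+f_2u_n),\end{aligned}\tag{3}$$
with $u_0=v_0=0$. So a formal solution is determined by the arbitrary scalar series $\ell_1\psi(t_*)$.

For a pair $w=(u,v)$ define
$$Tw=\big(i(u'+b_1a-g_2v),\ iR(v'+f_1a+f_2u)\big),\qquad a=\int_{t_*}^t(g_1v-b_2u).$$
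If $\psi$ is normalised at $t_*$, then $w_n=(u_n,v_n)$ satisfies $w_1=(ib_1,iRf_1)$ and $w_{n+1}=Tw_n$ for $n\ge1$.

We need four properties of the norms:
$$\|f\|_\mu=\max\Big\{\frac{\|f(t_*)\|\rho^\mu}{\Gamma(\mu)},\ \|f'\|_{\mu+1}\Big\},\qquad\|f\|_{\mu+\nu}\le\frac{\rho^\nu\Gamma(\mu)}{\Gamma(\mu+\nu)}\|f\|_\mu,\tag{4}$$
$$\|fg\|_{\mu+\nu}\le\frac{\Gamma(\mu)\Gamma(\nu)}{\Gamma(\mu+\nu)}\|f\|_\mu\|g\|_\nu,\qquad\|fg\|_\mu,\ \|gf\|_\mu\le|f|\,\|g\|_\mu\ \text{ if }\mu\ge1.\tag{5}$$
Those in (4) follow from the definition. For (5), note that $\|f\|_\mu\le1$ means that $\Gamma(\mu)(\rho-z)^{-\mu}$ majorises the Taylor series of $f(t_*+z)$. Multiplying majorants gives the first inequality, as in [BT2, Proposition 1]. The second holds because $\Gamma(k+\mu)/k!$ is nondecreasing in $k$ for $\mu\ge1$.

**Lemma 4.** *Assume (S) at $t_*\in\mathbb C$, and let $0<\alpha\le1$. Suppose that $w_{n+1}=Tw_n+(\eta_n,\tilde\eta_n)$ for $n\ge1$, with*
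$$\|w_1\|_\alpha\le1,\qquad\|\eta_n\|_{n+\alpha}\le n^{-1-\alpha},\qquad\|\tilde\eta_n\|_{n+\alpha}\le n^{-\alpha}.$$
*Then $\|w_n\|_{n-1+\alpha}\le C(K,L,\alpha)$ for all $n$.*

*Proof.* By (4) and (5), the function $a$ in the definition of $T$ satisfies
$$\|a\|_\mu\le K\mu^{-1}(\|u\|_\mu+\|v\|_\mu).$$
Hence $T$ is bounded from $\|\cdot\|_\mu$ to $\|\cdot\|_{\mu+1}$, uniformly for $\mu\ge\alpha$. It therefore suffices to consider large $n$.

Put $q=2^{-1/L}$. For $\mu\ge1$ define
$$[v]_\mu=\sum_{p=0}^{L-1}q^{-p}\|R^pv\|_\mu.$$
This norm is equivalent to $\|v\|_\mu$, uniformly in $\mu$. Since $|R^L|\le q^L$, we have $[Rv]_\mu\le q[v]_\mu$. From $R^pv'=(R^pv)'-(R^p)'v$ and $\|(R^p)'\|_1\le pK^p$ we get
$$[v']_{\mu+1}\le(1+C/\mu)[v]_\mu.$$

Thus $U_n=\|u_n\|_{n-1+\alpha}$ and $V_n=[v_n]_{n-1+\alpha}$ satisfy, for large $n$ and $q_1=(1+q)/2$,
$$\begin{aligned}U_{n+1}&\le(1+Cn^{-2})U_n+Cn^{-1}V_n+n^{-1-\alpha},\\ V_{n+1}&\le q_1V_n+Cn^{-1}U_n+Cn^{-\alpha}.\end{aligned}$$
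Let $Y_n=U_n+\frac C{1-q_1}\frac{V_n}n$. Then $Y_{n+1}\le(1+C'n^{-2})Y_n+C'n^{-1-\alpha}$. So $Y_n$, and hence $U_n$, is bounded. The second inequality then bounds $V_n$. ∎

## 4. From the formal solution to the projection

The next lemma is a Banach-space case of Bender's composition theorem [Ben].

**Lemma 5.** *Let $\psi$ be normalised at $t_*\in I$, and suppose $\|\psi_n(t_*)\|\le C_0\Gamma(n)\rho^{-n}$ for $n\ge1$. Define a series of linear maps $\Xi=\sum\varepsilon^k\Xi_k$ by*
$$\Xi y=\frac{(1-\Pi)y\,\psi^*}{\langle\psi,\psi\rangle}.$$
*Then at $t_*$, for every $M\ge1$,*
$$P_n=\Big(\sum_{k<M}\Xi_k\psi_{n-k}+\mathrm{h.c.}\Big)+O\big(\Gamma(n-M)\rho^{-n}\big),$$
*uniformly in $t_*$. In particular, $\Xi_0\psi_n=\psi_n\ell_1$ is the leading term in the sum.*

*Proof.* The map $F(y)=yy^*/\langle y,y\rangle$ is real-analytic near $e_1$. Its Taylor coefficients are symmetric real-multilinear maps $F_p$ of norm at most $C^p$, and
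$$P_n=\sum_{p\ge1}\ \sum_{n_1+\dots+n_p=n,\ n_i\ge1}F_p(\psi_{n_1},\dots,\psi_{n_p}).$$
We have $DF(\psi)y=\Xi y+\mathrm{h.c.}$ So for $n>2M$, the terms with some $n_i>n-M$ give exactly the displayed main sum.

For the other terms, iterate $\sum_{j=0}^mj!(m-j)!\le3\,m!$ to get
$$\sum_{n_1+\dots+n_p=n}\prod_i\Gamma(n_i)\le3^{p-1}(n-p)!.$$
Apart from the factor $\rho^{-n}$, the terms with $p>M$ contribute at most $\sum_{p>M}C^p(n-p)!=O(\Gamma(n-M))$.

If $2\le p\le M$, the largest part $j$ lies in $[n/M,n-M]$. These terms contribute at most
$$C\sum_{n/M\le j\le n-M}\Gamma(j)\Gamma(n-j)=O(\Gamma(n-M)).$$
Indeed, by log-convexity each summand with $j<n-M$ is $O(\Gamma(n-M-1))$. ∎

## 5. Proof of Theorem 2

Normalise $\psi$ at $t_*$, so that $\psi_n(t_*)=u_ne_2+v_n$ for $n\ge1$. Lemma 4 with $\alpha=1$ gives $\|w_n\|_n\le C$. Lemma 5 with $M=1$ then proves (i).

For (ii), put $\gamma_\pm=-\overline{\beta_\mp}$. On the real axis $ib_2=\overline{ib_1}$ and $\overline{\xi_\pm}=-\xi_\mp$. Hence
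$$ib_2=\gamma_+/\xi_++\gamma_-/\xi_-+\overline{b_{\rm r}}.$$
We claim that
$$T(h_n^\pm,0)=\big((1-\beta_\pm\gamma_\pm n^{-2})h^\pm_{n+1}+\eta_n,\ \tilde\eta_n\big),\tag{6}$$
with $\|\eta_n\|_{n+\alpha}=O(n^{-1-\alpha})$ and $\|\tilde\eta_n\|_{n+\alpha}=O(n^{-\alpha})$.

By symmetry take the sign $+$, and write $h_n=h_n^+$. Since $|\xi_\pm(t_*)|\ge t_c$, we have $\|h_n^\pm\|_n\le1$. Partial fractions give
$$\frac{h_1}{\xi_-}=\frac{h_1^--h_1^+}{2t_c},\qquad\frac{h_n}{\xi_-}=(n-1)h_{n-1}\frac{h_1}{\xi_-}\quad(n\ge2).$$
So $\|h_n/\xi_-\|_n\le1/t_c$ by (5). Put $b_1^\flat=ib_1-\beta_+/\xi_+$ and $b_2^\flat=ib_2-\gamma_+/\xi_+$. Then (4) and (5) give
$$\|b_j^\flat h_n\|_{n+\alpha}=O(n^{-\alpha}).$$

The function $a$ belonging to $(h_n,0)$ is
$$a=-\frac{\gamma_+}n\big(h_n-h_n(t_*)\big)+i\int_{t_*}^tb_2^\flat h_n.$$
Therefore (6) holds with
$$\eta_n=-\frac{\gamma_+}nb_1^\flat h_n+\frac{\gamma_+}nh_n(t_*)\,ib_1-b_1\int_{t_*}^tb_2^\flat h_n,\qquad\tilde\eta_n=iR(f_1a+f_2h_n).$$
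By (4) and (5), each term of $\eta_n$ has $\|\cdot\|_{n+\alpha}$-norm $O(n^{-1-\alpha})$. For the middle term the bound is $C\,\Gamma(n)/(n\Gamma(n+\alpha))$. The bound for $\tilde\eta_n$ follows from (5), $\|f_j\|_\alpha\le K$ and $\|a\|_n\le K/n$. This proves the claim.

Now put
$$p_n^\pm=\beta_\pm\prod_{k<n}(1-\beta_\pm\gamma_\pm k^{-2})=S_\pm+O(1/n),\qquad\hat w_n=\Big(\sum_\pm p_n^\pm h_n^\pm,\,0\Big).$$
The difference $w_1-\hat w_1=(b_{\rm r},iRf_1)$ is bounded in $\|\cdot\|_\alpha$. To see this, apply (4) and (5) to $(Rf_1)'=R'f_1+Rf_1'$.

By (6), Lemma 4 applies to a fixed multiple of $w_n-\hat w_n$ and gives $\|w_n-\hat w_n\|_{n-1+\alpha}\le C$. Evaluate at $t_*$ and apply Lemma 5 with $M=1$. ∎

## 6. Proof of Theorem 1

We first find the late terms close to the crossings, where the rest of the spectrum is negligible. Lemma 4 then carries them to the real axis.

Call a series *Gevrey* if its $n$-th coefficient is $O(C^nn!)$ for some $C$. Products of Gevrey series are Gevrey, and so are reciprocals of scalar Gevrey series with nonzero constant term.

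### Step 1. Bounds away from the crossings

By (G3), $R$ has spectral radius less than $1$ on $\Sigma^\circ$. This also holds for $R$ acting on $\mathcal D$, because $R:\mathcal H\to\mathcal D$ is bounded. The spectral radius is upper semicontinuous. So there is a star-shaped open set $\Omega\supset\Sigma^\circ$ on which it stays below $1$ and all coefficients of (3) are holomorphic.

On each compact subset of $\Omega$, the resolvent integral for $R^L$ gives $\|R^L\|\le Cq_0^L$ with $q_0<1$. Apply Cauchy's estimates on a slightly larger compact set. It follows that (S) holds with common $K$ and $L$ for all closed discs $\bar D(t_*,\rho)$ in a given compact subset of $\Omega$.

On such discs $\|w\|_1\le\rho\sup\|w\|$. Lemma 4 with $\alpha=1$ yields
$$\|(T^jw)(t_*)\|\le C\,j!\,\rho^{-j}\sup_{\bar D(t_*,\rho)}\|w\|.\tag{7}$$
For $\psi$ normalised at $t_*$ it also yields
$$\|\psi_n(t)\|\le C\,\Gamma(n)\,(\rho-|t-t_*|)^{-n}\qquad(n\ge1,\ |t-t_*|<\rho).\tag{8}$$

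Two formal solutions differ by a scalar series, which can be read off at any point. So a solution that is Gevrey at one point of such a disc is locally uniformly Gevrey in its interior. By connectedness, the solution $\psi^{(0)}$ normalised at $0$ is uniformly Gevrey on compact subsets of $\Omega$. The solution normalised at $t_*\in I$ is $\psi^{(0)}/\ell_1\psi^{(0)}(t_*)$, so it has the same property, uniformly in $t_*$.

### Step 2. A Gevrey Airy representation

The Airy ansatz is classical [Wa], and Gevrey bounds for the scalar reduction to Airy's equation appear in [AKT]. We prove the operator version needed here.

Fix a crossing and drop the index $\pm$. By (G2),
$$\xi=i\int_{s_\pm}^s(E_2-E_1)\,ds=\tfrac43x^{3/2}$$
for a holomorphic coordinate $x$ vanishing at $s_\pm$. In this step only, primes denote $d/dx$. Put
$$\mathsf H(x)=-i\frac{ds}{dx}\Big(H-\frac{E_1+E_2}2\Big).$$
This family is holomorphic at $0$. Levels 1 and 2 correspond to its eigenvalues $x^{1/2}$ and $-x^{1/2}$. A series $\varphi$ solves (1) exactly when $Y=e^{\xi/2\varepsilon}\varphi$ solves $\varepsilon Y'=\mathsf HY$.

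Let $\mathsf P(x)$ be the rank-two Riesz projection for these eigenvalues. By Cayley–Hamilton, $\mathsf H^2\mathsf P=x\mathsf P$. The $2\times2$ block has determinant $-x$, so the block is nonzero at $x=0$. We can therefore choose a holomorphic basis $y_1,y_2$ of $\operatorname{ran}\mathsf P$ with
$$\mathsf Hy_1=y_2,\qquad\mathsf Hy_2=xy_1.$$

We seek $Y=XF+Z\,\varepsilon F'$, where $\varepsilon^2F''=xF$ and $X,Z$ are vector series in $\varepsilon$, holomorphic at $x=0$. It suffices that
$$\mathsf HX_n-xZ_n=X_{n-1}',\qquad\mathsf HZ_n-X_n=Z_{n-1}',\qquad X_{-1}=Z_{-1}=0.\tag{9}$$

Let $\mathsf N=\mathsf H^{-1}(1-\mathsf P)$. For small $x$, the components of (9) in $\ker\mathsf P$ are solved by
$$\begin{aligned}(1-\mathsf P)X_n&=(1-x\mathsf N^2)^{-1}(\mathsf NX_{n-1}'+x\mathsf N^2Z_{n-1}'),\\(1-\mathsf P)Z_n&=(1-x\mathsf N^2)^{-1}(\mathsf N^2X_{n-1}'+\mathsf NZ_{n-1}').\end{aligned}$$
The components in $\operatorname{ran}\mathsf P$ are equivalent to
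$$\mathsf PX_n=\mathsf H\mathsf PZ_n-\mathsf PZ_{n-1}',\qquad\mathsf P(X_{n-1}'+\mathsf HZ_{n-1}')=0.\tag{10}$$
Thus $W_n=(X_n,Z_n)$ has the form $(\mathsf Hz,z)+W^\circ$. Here $W^\circ$ is a fixed bounded holomorphic operator applied to $W_{n-1}'$, and $z=z_1y_1+z_2y_2$ is still free.

Choose $z$ so that the second equation of (10) holds at the next order. Its $y_2$- and $y_1$-components read
$$\begin{aligned}2z_1'+m_{11}z_1+m_{12}z_2&=\zeta_1(W^\circ)',\\2xz_2'+z_2+m_{21}z_1+x\,m_{22}z_2&=\zeta_2(W^\circ)',\end{aligned}\tag{11}$$
with fixed holomorphic functions $m_{jk}$ and functionals $\zeta_j$. The factor $x$ before $m_{22}$ appears because the $y_1$-component of $x\mathsf Py_1'+\mathsf H\mathsf Py_2'$ is divisible by $x$. We prescribe $z_1(0)=1$ for $n=0$, and $z_1(0)=0$ for $n\geq1$.

Use the norms $|f|_\varrho=\sum_k\|f^{(k)}(0)\|\varrho^k/k!$ for $r/2\le\varrho\le r$. Let $J_1=\frac12\int_0^x$ and $J_2=(2x\partial_x+1)^{-1}$. Their action on monomials shows
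$$\|J_1\|\le r,\qquad\|J_2\|\le1,\qquad\|J_1\partial_x\|\le1,\qquad\|J_2\partial_x\|\le2/r.$$

Apply $J_j$ to the $j$-th line of (11). This gives a fixed-point equation for $(z_1,z_2)$ whose linear part is dominated by
$$C_0\begin{pmatrix}r&r\\1&r\end{pmatrix},$$
with $C_0$ independent of small $r$. Fix $r$ so that the spectral radius $C_0(r+\sqrt r)$ is less than $1$. The Neumann series then solves (11).

Since $\zeta_j(W^\circ)'=(\zeta_jW^\circ)'-\zeta_j'W^\circ$, for $n\ge1$ we get $|z|_\varrho\le C|W^\circ|_\varrho$. Hence
$$|W_n|_\varrho\le C|W_{n-1}'|_\varrho.$$
Use $|f'|_{\varrho-\eta}\le|f|_\varrho/\eta$ a total of $n$ times, with $\eta=r/2n$. This gives $|W_n|_{r/2}\le(2Cn/r)^n|W_0|_r$. So $X$ and $Z$ are uniformly Gevrey near $x=0$.

### Step 3. Late terms near a crossing

By [DLMF, §9.7], a formal solution of $\varepsilon^2\partial_x^2F=xF$ is given by
$$F=x^{-1/4}e^{\xi/2\varepsilon}\,\mathsf a(\varepsilon/\xi),\qquad\varepsilon\partial_xF=x^{1/4}e^{\xi/2\varepsilon}\,\mathsf b(\varepsilon/\xi),$$
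where the series $\mathsf a$ and $\mathsf b$ have coefficients
$$\mathsf a_n=\frac{\Gamma(n+\frac16)\Gamma(n+\frac56)}{2\pi\,n!},\qquad\mathsf b_n=-\frac{\Gamma(n-\frac16)\Gamma(n+\frac76)}{2\pi\,n!}.$$
The inverse factorial expansion [DLMF, 5.11.19] gives
$$\mathsf a_n\sim\frac1{2\pi}\sum_k(-1)^k\mathsf a_k\Gamma(n-k),\qquad\mathsf b_n\sim-\frac1{2\pi}\sum_k(-1)^k\mathsf b_k\Gamma(n-k).\tag{12}$$

Step 2 provides the Gevrey formal solution
$$\varphi=x^{-1/4}\mathsf a(\varepsilon/\xi)X+x^{1/4}\mathsf b(\varepsilon/\xi)Z.$$
Its leading term is nonzero, since $x^{1/4}\varphi_0\to y_2(0)$ as $x\to0$.

Let $\psi$ be normalised at $t_*\in I$. By Step 1, $\psi$ is $\varphi$ times a scalar series that is Gevrey uniformly in $t_*$. Absorb this series into $X$ and $Z$, so that $\psi=\varphi$.

A clockwise turn sends $x^{\mp1/4}$ to $\pm ix^{\mp1/4}$ and $\xi$ to $-\xi$. Therefore
$$\chi=i\big(x^{-1/4}\mathsf a(-\varepsilon/\xi)X-x^{1/4}\mathsf b(-\varepsilon/\xi)Z\big).$$
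The turn exchanges the two levels, so
$$i\varepsilon\partial_t\chi=(A-1)\chi.\tag{13}$$
By (3) with the levels exchanged, $\chi$ extends holomorphically to $\Omega$, and $\chi_0=Ge_2$ for a constant $G\ne0$.

Now let $\|X_j\|,\|Z_j\|\le CK_0^jj!$. Choose $\delta_0\le\min\{t_c,1/(2K_0)\}$ so small that Step 2 applies for $|\xi|\le\delta_0$. In
$$\psi_n=\xi^{-n}\sum_{j=0}^n\xi^j\big(x^{-1/4}\mathsf a_{n-j}X_j+x^{1/4}\mathsf b_{n-j}Z_j\big),$$
the terms with $j\ge M$ are bounded by
$$C|x|^{-1/4}|\xi|^{-n}\sum_{j=M}^n2^{-j}\frac{j!\,(n-j)!}{n-j+1}.$$
The last sum is $O(\Gamma(n-M))$. For $j\le n/2$, use $j!(n-j)!\le M!(n-M)!$; the remaining terms sum to at most $2^{1-n/2}n!$.

Insert (12) in the terms with $j<M$ and collect equal gamma factors. For every fixed $\delta>0$ we obtain
$$\psi_n=\frac1{2\pi i}\sum_{k<M}h_{n-k}^\pm\chi_k^\pm+O\big(\Gamma(n-M)|\xi_\pm|^{-n}\big)\quad\text{on }\Sigma\cap\{\delta\le|\xi_\pm|\le\delta_0\}.\tag{14}$$

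### Step 4. Transport to the real axis

By Step 1, $\|\psi_n\|\le CK_1^nn!$ on the part of $\Sigma$ where both $|\xi_\pm|\ge\delta_0$. Fix $\delta>0$ with $2\delta\le\min\{\delta_0,1/K_1\}$.

Let $t_*\in I$ with $|t_*|\le\delta/4$, and put $d=|\xi_\pm(t_*)|$. All discs $\bar D(t_*,\rho)$ with $\rho\le d-\delta$ lie in $\bar D(0,t_c-\delta/2)$. So (7) holds on them with one constant.

Put $\phi^\pm=(\ell_1\chi^\pm)(t_*)\,\psi$, which is again a formal solution of (1). For $l\ge M$ define the remainder
$$r_l(t)=\psi_l(t)-\frac1{2\pi i}\sum_\pm\sum_{k<M}\big[h_{l-k}^\pm(t)\chi_k^\pm(t)-h_{l-k}^\pm(t_*)\phi_k^\pm(t)\big].$$
The second term in the bracket ensures that $\ell_1r_l(t_*)=0$. By (1), (13) and $ih_n'=h_{n+1}$, the sums over $k$ telescope:
$$\eta_l:=ir_l'-Ar_{l+1}=-\frac1{2\pi}\sum_\pm\big[h^\pm_{l-M+1}(t)(\chi^\pm_{M-1})'-h^\pm_{l-M+1}(t_*)(\phi^\pm_{M-1})'\big].$$

Let $w_l=(\ell_2r_l,P^\perp r_l)$. The computation leading to (3) now gives $w_{l+1}=Tw_l+\mathcal E\eta_l$, where
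$$\mathcal E\eta=\Big(b_1\int_{t_*}^t\ell_1\eta-\ell_2\eta,\ \ Rf_1\int_{t_*}^t\ell_1\eta-R\eta\Big).$$
The map $\mathcal E$ is uniformly bounded in the supremum norm on our discs.

For large $n$ put $m=\lceil\delta n/d\rceil$. For $m\le l<n$ put $\rho_l=d(1-l/n)$ and $D_l=\bar D(t_*,\rho_l)$. On $D_l$ we have $|\xi_\pm|\ge d-\rho_l\ge\delta$. Hence
$$\sup_{D_l}\|\eta_l\|\le Cn^{-M}\,l!\,(d-\rho_l)^{-l}.\tag{15}$$
We also claim that
$$\sup_{D_m}\|r_m\|\le Cn^{-M}\,m!\,(d-\rho_m)^{-m}.\tag{16}$$

Where $|\xi_+|\le\delta_0$, estimate (14) gives this bound for $\psi_m$ minus the $\chi^+$ terms. All other terms of $r_m$ are $O(m!(2\delta)^{-m})$ there. The region $|\xi_-|\le\delta_0$ is treated in the same way. Elsewhere, every term is $O(m!(2\delta)^{-m})$. Since $d-\rho_m\to\delta$, such terms are exponentially smaller than the right side of (16). This proves the claim.

Now write
$$w_n=T^{n-m}w_m+\sum_{l=m}^{n-1}T^{n-1-l}\mathcal E\eta_l.$$
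Apply (7) on $D_m$ to the first term and on $D_l$ to the $l$-th summand. The resulting factors are controlled by
$$\frac{(n-l)!\;l!}{\rho_l^{\,n-l}(d-\rho_l)^l}=\frac{n!\,d^{-n}}{\binom nl(l/n)^l(1-l/n)^{n-l}}\le(n+1)!\,d^{-n}.$$
The inequality holds because the denominator is the largest of $n+1$ binomial probabilities.

In the $l$-th summand the power of $T$ is $n-1-l$, which gives an extra factor $\rho_l/(n-l)=d/n$. So (15) and (16) yield
$$\|r_n(t_*)\|\le Cn^{-M}(n+1)!\,d^{-n}=O\big(\Gamma(n-M+2)d^{-n}\big).$$
Use this with $M+2$ in place of $M$, and absorb the two extra terms into the error. At $t_*$ we obtain
$$\psi_n=\frac1{2\pi i}\sum_\pm\sum_{k<M}h_{n-k}^\pm(\chi_k^\pm-\phi_k^\pm)+O\big(\Gamma(n-M)d^{-n}\big).\tag{17}$$

### Step 5. Conclusion

For real $t$, equations (1) and (13) give
$$i\varepsilon\partial_t\langle\psi,\chi^\pm\rangle=-\langle\psi,\chi^\pm\rangle.$$
So $\langle\psi,\chi^\pm\rangle=0$ order by order. Also $(1-\Pi)\phi^\pm=0$. Hence $\Xi(\chi^\pm-\phi^\pm)=\Theta^\pm$.

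By (17), Lemma 5 applies with $\rho=d$. Inserting (17) into it proves (2) for $|t_*|\le\delta/4$, with $d$ in place of $\rho(t_*)$.

For $t_*\in I$ with $|t_*|\ge\delta/4$, the discs $\bar D(t_*,t_c)$ fill a compact subset of $\Sigma^\circ$. So the discs of some radius $\rho_0>t_c$ lie in a compact subset of $\Omega$. By (8) and Lemma 5, $P_n(t_*)=O(\Gamma(n)\rho_0^{-n})$.

Now decrease $\rho_0$ strictly, keeping $\rho_0>t_c$ and arranging $\rho_0^2<t_c^2+\delta^2/16$. At these points, both $P_n$ and the main term of (2) are then exponentially smaller than the stated error. ∎

## 7. Proof of Theorem 3

**(a)** Under any of our hypotheses, $\|P_k\|\le C\Gamma(k)t_c^{-k}$ for $k\ge1$. The numbers $\varepsilon^k\Gamma(k)t_c^{-k}$ are nonincreasing for $1\le k<N$. Hence
$$\Pi_N=\sum_{k<M}\varepsilon^kP_k+O(\varepsilon^M)\quad\text{for every }M.$$
It follows that $\Pi_N^2-\Pi_N=O(\varepsilon^M)$. Since $\Pi_N$ is self-adjoint and close to $P_0$, the projection $Q$ has rank one and $Q-\Pi_N=O(\varepsilon^M)$.

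The map $\mathcal LX=[A,X]-i\varepsilon X'$ is a derivation, and $\mathcal L\Pi_N=-\varepsilon^N[A,P_N]$. Let $\lambda$ be the eigenvalue of $\Pi_N$ near $1$. Then $\Pi_NQ=\lambda Q$, so $Q$ maps into $\mathcal D$. Apply $\mathcal L$ to this identity, and multiply by $1-Q$ on the left and by $Q$ on the right:
$$(\lambda-\Pi_N)\,\mathcal C_\varepsilon=-\varepsilon^N(1-Q)[A,P_N]Q.$$
On $\operatorname{ran}(1-Q)$ we have $\lambda-\Pi_N=1+O(\varepsilon^M)$. This proves (a), also under the hypotheses of Theorem 2.

**(b) and (d)** Stirling's formula gives
$$\varepsilon^N\Gamma(N)t_c^{-N}=\sqrt{2\pi\varepsilon/t_c}\;e^{-t_c/\varepsilon}\,(1+O(\varepsilon)).$$
On $I$ we have
$$-N\log(1\pm it/t_c)=-\frac{t^2}{2\varepsilon t_c}\mp i\omega+O(t^2+t^4/\varepsilon).$$
For some $\kappa>0$, both the left side and the main term on the right have real part at most $-2\kappa t^2/\varepsilon$. Therefore
$$(1\pm it/t_c)^{-N}=e^{-t^2/(2\varepsilon t_c)\mp i\omega}+O(\varepsilon e^{-\kappa t^2/\varepsilon}).$$
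After decreasing $\kappa$, we also have $(t_c/\rho(t))^N\le e^{-\kappa t^2/\varepsilon}$.

By (a),
$$\mathcal C_\varepsilon=-\varepsilon^N(1-P_0)[A,P_N]P_0+O\big(\varepsilon^{N+1}\|[A,P_N]\|\big).$$
The map $X\mapsto(1-P_0)[A,X]P_0$ fixes $e_2\ell_1$ and annihilates $e_1\ell_2$. Theorem 1 with $M=1$ now gives (b), and Theorem 2 gives (d).

**(c)** The operator $\mathcal LQ$ is skew-adjoint and off-diagonal with respect to $Q$. So it equals $\mathcal C_\varepsilon-\mathcal C_\varepsilon^*$. If $\mathcal U$ is the unitary propagator of (1), Duhamel's formula gives
$$(1-Q)\Psi(t)=\frac1{i\varepsilon}\int_{t_0}^t\mathcal U(t,r)(\mathcal C_\varepsilon-\mathcal C_\varepsilon^*)(r)\Psi(r)\,dr.$$
The ordinary adiabatic theorem [Ka1] gives, uniformly on $I$,
$$\Psi(r)=e_1(r)+O(\varepsilon),\qquad\mathcal U(t,r)e_2(r)=e^{-i(t-r)/\varepsilon}e_2(t)+O(\varepsilon).$$
Use (b), noting that its Gaussian factor has integral $O(\sqrt\varepsilon)$:
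$$(1-Q)\Psi(t)=\frac{e^{-it/\varepsilon}e_2(t)}{i\varepsilon}\int_{t_0}^te^{ir/\varepsilon}c_\varepsilon(r)\,dr+O(\varepsilon e^{-t_c/\varepsilon}).$$

Substitute $r=y\sqrt{\varepsilon t_c}$ and put $\vartheta=\sqrt{\varepsilon/t_c}\,(y^3/3-\sigma y)$. The integral divided by $i\varepsilon$ becomes
$$\frac{e^{-t_c/\varepsilon}}{\sqrt{2\pi}}\int_{t_0/\sqrt{\varepsilon t_c}}^{t/\sqrt{\varepsilon t_c}}e^{-y^2/2}\Big(G_+e^{i\vartheta}+(-1)^NG_-e^{2iy\sqrt{t_c/\varepsilon}-i\vartheta}\Big)dy.$$
The lower limit may be replaced by $-\infty$ with exponentially small relative error. In the first term use $|e^{i\vartheta}-1|\le|\vartheta|$. The second term integrates to $O(\sqrt\varepsilon)$, by one integration by parts. This proves the uniform statement.

For fixed $t>0$, extend the integral to $\mathbb R$. Since $\vartheta$ is odd, the first term gives $\sqrt{2\pi}\,G_++O(\varepsilon)$. Two integrations by parts bound the second by $O(\varepsilon)$. ∎

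## 8. The hypotheses

### Narrow avoided crossings satisfy (G1)–(G3)

Let $H_\lambda\to H_0$ as $\lambda\downarrow0$, uniformly on a complex disc about $s=0$, as operators $\mathcal D\to\mathcal H$. Suppose that two eigenvalues of $H_0$ cross transversally at an isolated double eigenvalue of $H_0(0)$. Suppose also that for $\lambda>0$ they do not meet at real $s$ near $0$.

We claim that for any fixed $\Lambda>0$ and all small $\lambda>0$, conditions (G1)–(G3) hold with $I=[-\Lambda t_c,\Lambda t_c]$.

By Hurwitz's theorem, the squared gap is $((s-s_\lambda)^2+d_\lambda^2)\,m_\lambda(s)^2$. Here $s_\lambda$ is real, $d_\lambda>0$, both tend to $0$, and $m_\lambda\to m_0$ with $m_0(0)>0$. Put $s=s_\lambda+d_\lambda y$. The natural time divided by $d_\lambda^2m_0(0)$ is
$$\tau_\lambda(y)=\int_0^y\sqrt{1+y^2}\,(1+o(1))\,dy,$$
where the $o(1)$ is holomorphic and locally uniform in $y$.

The limit $\tau_0$ is the Schwarz–Christoffel map of $\{\operatorname{Re}y>0\}$ onto the complement of the half-strip $\{\operatorname{Re}\tau\le0,\ |\operatorname{Im}\tau|\le\pi/4\}$. By reflection, its inverse is holomorphic off the slits $\pm i[\pi/4,\infty)$ and tends to $\pm i$ at their tips.

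On bounded parts of the strip between the tips, this persists for small $\lambda$. Away from the tips, use continuous dependence for the differential equation satisfied by the inverse. Near them, use the converging local coordinates $(\tau_\lambda-\tau_\lambda(\pm i))^{2/3}$. Moving the time origin to $\operatorname{Re}\tau_\lambda(i)$ gives (G1) and (G2).

On $\Sigma$ the gap is $O(d_\lambda)$, while the remaining spectrum stays a fixed distance away. This gives (G3).

### The spectral threshold in Theorem 2 cannot be raised

Take a three-level system with constant eigenvalues $0$, $1$ and $\lambda\in(0,1)$. Let $e_2$ be constant, and let the real vectors $e_1,e_3$ rotate according to
$$e_1'=\frac{d}{2(t^2+d^2)}\,e_3,\qquad\lambda d<t_c<d.$$
All hypotheses of Theorem 2 hold, with $\rho=t_c$ and $\beta_\pm=0$, except $|R^L|\le\frac12$. The spectral radius of $R$ is $1/\lambda$, which can be arbitrarily close to $1$.

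Apply Theorem 2(ii) to the two-level block spanned by $e_1$ and $e_3$, whose natural time is $\lambda t$. It gives $\|P_n(0)\|\asymp\Gamma(n)(\lambda d)^{-n}$ for large odd $n$. Since $\lambda d<t_c$, even conclusion (i) fails for the three-level system.
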